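\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of global regularity under A3w]{A short proof of global regularity in optimal transportation under the A3w condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li, Wang and Wang recently showed that, under A3w, the potentials of optimal transportation between bounded mutually $c$-convex domains are globally $W^{2,p}$ for positive continuous densities, and globally $C^{2,\min\{\alpha,\beta\}}$ for $C^\alpha$ densities and $C^{1,\beta}$ boundaries. We give a shorter proof of both theorems. It rests on a four-point inequality for the duality gap and a differential inequality for the second moments of sections, and it needs no blow-up analysis.
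\end{abstract}
\maketitle

\section{Introduction}

Consider bounded domains $\Omega,\Omega^*\subset\mathbb R^n$, $n\ge2$, carrying densities $f$ and $g$ of equal total mass, with
\begin{equation}\label{density}
\lambda\le f\le\lambda^{-1},\qquad \lambda\le g\le\lambda^{-1}
\end{equation}
for a constant $\lambda>0$. An optimal map $T$ is a maximizer of $\int_\Omega c(x,T(x))f(x)\dd x$ under the constraint $T_\#(f\dd x)=g\dd y$. The cost $c$ is $C^4$ in a neighborhood of $\overline\Omega\times\overline{\Omega^*}$ and satisfies the usual structure conditions.
\begin{itemize}
\item[(A1)] The maps $c_x(x,\cdot)$ on $\overline{\Omega^*}$ and $c_y(\cdot,y)$ on $\overline\Omega$ are injective for all $x\in\overline\Omega$ and $y\in\overline{\Omega^*}$.
\item[(A2)] $\det c_{xy}\ne0$ on $\overline\Omega\times\overline{\Omega^*}$.
\end{itemize}
Then $T$ exists and is determined by a $c$-convex potential $u$ through $Du(x)=c_x(x,T(x))$; the dual potential is called $v$. Define $A$ by $A(x,c_x(x,y))=c_{xx}(x,y)$. Almost everywhere, the matrix $D^2u-A(x,Du)$ is nonnegative and
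\begin{equation}\label{ma}
\det[D^2u-A(x,Du)]=|\det c_{xy}(x,T(x))|\,\frac{f(x)}{g(T(x))}.
\end{equation}
For these facts see \cite[Chapters 5 and 10--12]{Villani}.

For $c=x\cdot y$, the boundary theory on convex domains goes back to Delano\"e \cite{Delanoe}, Caffarelli \cite{C92,C96} and Urbas \cite{Urbas}. Uniform convexity was removed by Chen, Liu and Wang \cite{CLW21}. Savin and Yu \cite{SY} treated arbitrary planar convex domains with constant densities. By means of a monotonicity formula, Collins and Tong \cite{CT} reached all dimensions, with $W^{2,p}$ estimates for Dini continuous densities and the sharp $C^{2,\gamma}$ estimate. The Dini condition was removed by Chen, Li and Wang \cite{CLW26}.

For general costs one needs the following form of the condition of Ma, Trudinger and Wang \cite{MTW,TW09}, which Loeper \cite{Loeper} showed to be necessary, and a convexity condition on the domains.
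\begin{itemize}
\item[(A3w)] $D^2_{p_kp_l}A_{ij}(x,p)\,\xi_i\xi_j\eta_k\eta_l\ge0$ whenever $x\in\overline\Omega$, $p\in c_x(x,\overline{\Omega^*})$ and $\xi\cdot\eta=0$.
\item[(B)] The sets $c_y(\Omega,y)$ and $c_x(x,\Omega^*)$ are convex for all $y\in\overline{\Omega^*}$ and $x\in\overline\Omega$.
\end{itemize}
Interior regularity under (A3w) is studied in \cite{FKM,GK,CW,LTW}, and global regularity for smooth uniformly $c$-convex domains in \cite{TW09}. A bi-H\"older estimate on closed manifolds appears in \cite{OpenAI}. Under the strict form of the condition, Hong and Wang \cite{HW} obtained the global $C^{2,\gamma}$ estimate. The densities will satisfy one of two hypotheses.
\begin{itemize}
\item[(C)] $f$ and $g$ are continuous on the closed domains.
\item[(H)] $f$ and $g$ are $C^\alpha$ on the closed domains, $0<\alpha<1$.
\end{itemize}

The following theorems are due to Li, Wang and Wang \cite{LWW}, who state them for $n\ge3$. We normalize the potentials by $\min u=0$.

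\begin{theorem}\label{SR}
If \eqref{density}, \textup{(A1)}, \textup{(A2)}, \textup{(A3w)}, \textup{(B)} and \textup{(C)} hold, then $T$ is a homeomorphism from $\overline\Omega$ onto $\overline{\Omega^*}$, and
\[
\|u\|_{W^{2,p}(\Omega)}+\|v\|_{W^{2,p}(\Omega^*)}\le C_p\qquad(1<p<\infty).
\]
\end{theorem}

\begin{theorem}\label{HR}
If in addition \textup{(H)} holds and both boundaries are $C^{1,\beta}$, $0<\beta<1$, then with $\gamma=\min\{\alpha,\beta\}$,
\[
\|u\|_{C^{2,\gamma}(\overline\Omega)}+\|v\|_{C^{2,\gamma}(\overline{\Omega^*})}\le C,
\]
and $T$ is a $C^{1,\gamma}$ diffeomorphism between the closed domains.
\end{theorem}

Our purpose is to simplify their proof. There are three changes.

The first concerns strict $c$-convexity up to the boundary, which is obtained in \cite{LWW} by contradiction from a degenerating sequence of John ellipsoids. We show directly that the duality gap $d(x,y)=u(x)+v(y)-c(x,y)$ satisfies
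\[
d(x_0,y_1)\le K\max\{d(x_0,y_0),\,d(x_1,y_0),\,d(x_1,y_1)\}
\]
for any four points of the closed domains. The proof uses only that a convex set loses little volume under a homothety of ratio close to $1$. This is a global form of the engulfing property, known for the quadratic cost from Caffarelli's work \cite{C92} and in the interior under (A3w) from \cite{FKM,GK}. That engulfing implies H\"older estimates is an idea of Forzani and Maldonado \cite{FM}.

The second and main change concerns the shape of sections. In \cite{LWW} it is found by a rearrangement argument, a classification of blow-up limits and a count of good and bad scales. We start from their radial integration inequality, which descends from the formula of Collins and Tong, but apply it to a fixed cutoff and keep the defect. In normalized coordinates, with $\pi$ the optimal plan, put
\[
Z(h)=\int\Bigl[\Bigl(1-\frac uh\Bigr)_+^2+\Bigl(1-\frac vh\Bigr)_+^2\Bigr]\dd\pi,
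\qquad
I(h)=\int(x\cdot e)^2\Bigl(1-\frac uh\Bigr)_+^2\dd\pi .
\]
We find an explicit $E(h)\ge0$ such that, as $h\to0$,
\[
\frac{hZ'}Z\le\frac n2-\frac EZ+o(1),\qquad
\frac{hI'}I\le\frac n2+1+C\sqrt{\frac EZ}+o(1).
\]
Since $Z\le Ch^{n/2}$, the first inequality makes $E/Z$ small on logarithmic average. The second then bounds the width of a section from below in every direction $e$. That smallness on average suffices was observed in \cite{CLW26}.

The third change is in Theorem~\ref{HR}. As in \cite{C96,LWW}, we compare $u$ with symmetric solutions of an equation with constant right hand side. We solve that equation in a ball rather than in a reflected section, and take the solution and a translate of it as barriers. This removes the convex correction and the extension of $u$, and the same lemma covers interior points, so that no interior $C^{2,\alpha}$ theorem for general costs is needed.

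No result of \cite{LWW} is assumed. The only regularity theorem for optimal maps that we quote is the interior perturbation estimate of Chen and Figalli \cite{CF}, which \cite{LWW} also uses. The other quoted results are classical and are stated where they are needed.

\section{Preliminaries}\label{prelim}

The hypotheses of Theorem~\ref{SR} are in force throughout, although this section does not use (C). They are symmetric in $x$ and $y$ (for (A3w) see \cite{TW09,KM}), so every statement has a dual version. Constants depend only on $n$, $\lambda$, the bounds for $c$ in $C^4$ and for $c_{xy}^{-1}$, the domains and the moduli of continuity of $f,g$. In Sections~\ref{obliqueness} and~\ref{holder} they also depend on the H\"older exponents and norms of the data. We write $s\approx t$ if $C^{-1}s\le t\le Cs$.

By Kantorovich duality, $u$ and $v$ are Lipschitz and
\[
d(x,y)=u(x)+v(y)-c(x,y)\ge0\qquad\text{on }\overline\Omega\times\overline{\Omega^*}.
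\]
The points of the compact set $\Gamma=\{d=0\}$ are called contact pairs. Every point of either closed domain belongs to a contact pair. The optimal plan $\pi$ is supported in $\Gamma$ and has marginals $f\dd x$ and $g\dd y$. The sections are
\[
S_h(y)=\{x\in\overline\Omega\mid d(x,y)\le h\},\qquad
S_h^*(x)=\{y\in\overline{\Omega^*}\mid d(x,y)\le h\}.
\]
The maps $c_y(\cdot,y)$ and $c_x(x,\cdot)$ are uniformly bi-Lipschitz. A \emph{$y_0$-segment} is a curve $x_t\in\overline\Omega$, $0\le t\le1$, for which $c_y(x_t,y_0)$ is affine in $t$. By (B), any two points are joined by one.

Condition (A3w) enters only through the next lemma. The computation is that of Kim and McCann \cite{KM}; for quantitative forms see \cite{GK} and \cite[Section 2]{LWW}.

\begin{lemma}\label{convex}
Let $x_t$ be a $y_0$-segment, let $y\in\overline{\Omega^*}$, and put $\psi(t)=c(x_t,y)-c(x_t,y_0)$. Then $\psi$ is a convex function of a new parameter $\tau=\tau(t)$ with
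\[
\tau(0)=0,\qquad\tau(1)=1,\qquad e^{-\kappa}\le\tau'\le e^\kappa,\qquad\kappa=C|x_1-x_0||y-y_0|.
\]
\end{lemma}

\begin{proof}
Fix $t$ and set $\xi=\dot x_t$, $p=c_x(x_t,y_0)$ and $q=c_x(x_t,y)-p$, so that $\psi'(t)=\xi\cdot q$. By (B) there are $y_s\in\overline{\Omega^*}$, $0\le s\le1$, with $c_x(x_t,y_s)=p+sq$. The second derivative of $c(\cdot,y_s)$ along the segment at time $t$ is
\[
G(s)=A(x_t,p+sq)[\xi,\xi]+(p+sq)\cdot\ddot x_t .
\]
Thus $\psi''(t)=G(1)-G(0)$, and $G'(0)=0$ because $c_y(x_t,y_0)$ is affine in $t$. If $q\ne0$, then $\xi$ differs from its projection on $q^\perp$ by a vector of length $|\xi\cdot q|/|q|$. Applying (A3w) to that projection, we get
\[
G''(s)=D^2_{pp}A[\xi,\xi,q,q]\ge-C|\xi||q||\xi\cdot q| .
\]
Hence $\psi''\ge-\kappa|\psi'|$. Let $\tau'$ be the multiple of $\exp(-\kappa\int_0^t\sgn\psi')$ with integral $1$. It satisfies the stated bounds, and $(\psi'/\tau')'=(\psi''+\kappa|\psi'|)/\tau'\ge0$ almost everywhere.
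\end{proof}

Let $M$ be a uniform upper bound for $e^\kappa$. Up to a constant, $\psi(t)$ equals $d(x_t,y_0)-d(x_t,y)$. Since $\psi$ lies below its chord and $d(x_0,y)\ge0$,
\begin{equation}\label{chord}
d(x_t,y_0)+\tau\,d(x_1,y)\le(1-\tau)\,d(x_0,y_0)+\tau\,d(x_1,y_0)+d(x_t,y),
\end{equation}
where $\tau\in[0,1]$ and $t/M\le\tau\le Mt$. Take $y$ in contact with $x_t$. Then \eqref{chord} shows that $S_h(y_0)$ is convex in the coordinate $c_y(\cdot,y_0)$. It also shows that $d(x_t,y_0)\le Mt\,d(x_1,y_0)$ when $(x_0,y_0)\in\Gamma$. In particular, sections of positive height have interior points, and
\begin{equation}\label{doubling}
|S_{sh}(y_0)|\le Cs^n|S_h(y_0)|\qquad(s\ge1).
\end{equation}

\begin{proposition}\label{four}
If $h>0$ and $d(x,y)\le h$, then $|S_h(y)|\approx|S_h^*(x)|$. Moreover, there is a constant $K\ge1$ such that, for all $x_0,x_1\in\overline\Omega$ and $y_0,y_1\in\overline{\Omega^*}$,
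\begin{equation}\label{fourpoint}
d(x_0,y_1)\le K\max\{d(x_0,y_0),\,d(x_1,y_0),\,d(x_1,y_1)\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $S=S_h(y_0)$, $z\in S$ and $0<\theta<1$. Denote by $S[z,\theta]\subset S$ the image of $S$ under the homothety with center $z$ and ratio $1-\theta$, taken in the coordinate $c_y(\cdot,y_0)$. Each of its points has parameter $\theta$ on a $y_0$-segment running from a point of $S$ to $z$. So \eqref{chord} gives the second of the inequalities
\begin{equation}\label{shrink}
\begin{gathered}
|S\setminus S[z,\theta]|\le C\theta|S|,\\
d(z,y)\le\frac M\theta\bigl(h+d(x,y)\bigr)\qquad(x\in S[z,\theta],\ y\in\overline{\Omega^*}).
\end{gathered}
\end{equation}

Let $x_0,x_1\in S$. For a fixed small $\theta$, the set $S[x_0,\theta]\cap S[x_1,\theta]$ has volume at least $|S|/2$. Put $H=Mh/\theta$. By \eqref{shrink}, every $y$ in contact with a point of this set lies in
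\[
F=S_H^*(x_0)\cap S_H^*(x_1).
\]
Comparing the marginals of $\pi$, we obtain $|F|\ge\lambda^2|S|/2$. By the dual of \eqref{doubling}, $|S_h(y_0)|\le C|S_h^*(x_1)|$. Symmetry gives the reverse inequality, and the first assertion is proved.

It follows that $F$ fills a fixed fraction of $S^*=S_H^*(x_1)$. If $d(x_1,y_1)\le h$, then $y_1\in S^*$, and for a fixed small $\theta'$ the set $F$ must meet $S^*[y_1,\theta']$ at some point $y$. The dual of \eqref{shrink} gives
\[
d(x_0,y_1)\le\frac M{\theta'}\bigl(H+d(x_0,y)\bigr)\le\frac{2M^2}{\theta\theta'}\,h .
\]
Any $h$ exceeding the maximum in \eqref{fourpoint} is allowed here.
\end{proof}

Now fix a base pair $(x_0,y_0)\in\Gamma$. We use the standard coordinates
\[
c_y(\cdot,y_0)-c_y(x_0,y_0),\qquad
c_{xy}(x_0,y_0)^{-1}\bigl(c_x(x_0,\cdot)-c_x(x_0,y_0)\bigr),
\]
and call them $x$ and $y$ again. We replace $u,v$ by $d(\cdot,y_0),d(x_0,\cdot)$, and $c$ by the sum of these minus $d$. This leaves $d$ unchanged. The new domains are convex, their closures contain the origin, and
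\begin{equation}\label{cnorm}
\begin{gathered}
u,v\ge0,\qquad u(0)=v(0)=0,\\
c(x,0)=c(0,y)=0,\qquad c_y(x,0)=x,\qquad c_x(0,y)=y.
\end{gathered}
\end{equation}
The coordinate changes and their inverses are bounded in $C^3$, uniformly in the base pair. So the densities keep their regularity, and $D_x^iD_y^jc$ is bounded for $i,j\le3$, $i+j\le4$. Taylor's formula and \eqref{cnorm} give
\begin{equation}\label{taylor}
\begin{gathered}
|c-x\cdot y|+|x||c_x-y|+|y||c_y-x|\le C|x|^2|y|^2,\\
|D^k(c-x\cdot y)|\le C(|x|+|y|)^{4-k}\qquad(k\le3).
\end{gathered}
\end{equation}
The sections $S_h=\{u\le h\}$ and $S_h^*=\{v\le h\}$ are convex, and
\begin{equation}\label{dilate}
S_{sh}\subset Ms\,S_h\qquad(s\ge1).
\end{equation}
In particular $S_1$ contains a ball of radius $1/C$. By \eqref{fourpoint}, $d\le Kh$ on $S_h\times S_h^*$. This and a further use of \eqref{fourpoint} give
\begin{equation}\label{engulf}
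|c|\le Ch\quad\text{on }S_h\times S_h^*,\qquad K^{-1}u(x)\le v(y)\le Ku(x)\quad\text{on }\Gamma.
\end{equation}
Finally, for $(x,y)\in\Gamma$ apply Lemma~\ref{convex} to $\psi(t)=c(tx,y)$. Its final slope in the parameter $\tau$ is at least $\psi(1)-\psi(0)=u(x)+v(y)\ge0$. Therefore
\begin{equation}\label{radial}
x\cdot c_x(x,y)\ge e^{-C|x||y|}\bigl(u(x)+v(y)\bigr)\qquad\text{on }\Gamma.
\end{equation}

Recall John's lemma: every convex body lies between $z+LB_1$ and $z+nL\overline B_1$ for some point $z$ and invertible matrix $L$.

\begin{lemma}\label{polar}
If $S_h$ contains a ball of radius $r$, then $\diam S_h^*\le Ch/r$. Moreover, $|S_h|\le Ch^{n/2}$.
\end{lemma}

\begin{proof}
Suppose $z+L\overline B_1\subset S_h$. For $y\in S_h^*$ and $|e|=1$, apply Lemma~\ref{convex} to $\psi(t)=c(z+tLe,y)$. By \eqref{engulf}, $\psi'(0)\le M|\psi(1)-\psi(0)|\le Ch$. Hence $|L^Tc_x(z,y)|\le Ch$. Since $c_x(z,\cdot)$ is bi-Lipschitz,
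\[
\diam S_h^*\le Ch\|L^{-1}\|,\qquad|S_h^*|\le Ch^n/|\det L|.
\]
The first bound is the first assertion. For John's ellipsoid, the second reads $|S_h||S_h^*|\le Ch^n$, and $|S_h^*|\approx|S_h|$.
\end{proof}

\begin{proposition}\label{contacts}
There is $\eta>0$ such that $\diam S_h+\diam S_h^*\le Ch^\eta$ for every base pair. The set $\Gamma$ is the graph of a homeomorphism $T:\overline\Omega\to\overline{\Omega^*}$ with $T(\partial\Omega)=\partial\Omega^*$. The potentials are $C^1$ up to the boundary, and $Du(x)=c_x(x,T(x))$.
\end{proposition}

\begin{proof}
By \eqref{engulf} and \eqref{radial}, there are $r_0,\mu>0$ such that $x\cdot c_x(x,y)\ge(1+\mu)u(x)$ on $\Gamma\cap\{|x|\le r_0\}$. For almost every $t$, the derivative of $u(tx)$ is $x\cdot c_x(tx,y)$, where $y$ is any contact of $tx$. Hence $u(tx)\le t^{1+\mu}u(x)$ for $x\in\Omega\cap B_{r_0}$ and $0<t\le1$. Thus, for $h\le1$, the section $S_h$ contains a ball of radius $C^{-1}h^{1/(1+\mu)}$. Lemma~\ref{polar} and its dual give the diameter bounds with $\eta=\mu/(1+\mu)$.

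Letting $h\to0$ shows that each point has exactly one contact. As $\Gamma$ is compact, it is the graph of a homeomorphism, which preserves the boundaries by invariance of domain. The gradient of the Lipschitz function $u$ agrees almost everywhere with the continuous function $c_x(x,T(x))$, so $u$ is $C^1$.
\end{proof}

\section{Normalization of sections}\label{normalization}

We continue in the coordinates \eqref{cnorm}. The following estimate is the core of both theorems.

\begin{proposition}\label{axes}
Let $\eps>0$ and $0<h\le1$. Each of $S_h$ and $S_h^*$ contains a ball of radius $C_\eps^{-1}h^{1/2+\eps}$ and has diameter at most $C_\eps h^{1/2-\eps}$, where $C_\eps$ does not depend on $h$ or on the base pair.
\end{proposition}

Let $\omega_f,\omega_g$ be the moduli of continuity of the original densities, and put
\[
\omega(h)=h^\eta+\omega_f(Ch^\eta)+\omega_g(Ch^\eta).
\]
By Proposition~\ref{contacts}, the oscillations of $f$ on $S_h$ and of $g$ on $S_h^*$ are at most $C\omega(h)$, and so are the diameters of these sets. For a unit vector $e$, set
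\[
a=\Bigl(1-\frac{u(x)}h\Bigr)_+,\qquad b=\Bigl(1-\frac{v(y)}h\Bigr)_+,
\]
\[
Z=\int(a^2+b^2)\dd\pi,\qquad I=\int(x\cdot e)^2a^2\dd\pi,\qquad E=\frac1h\int(a-b)(v-u)\dd\pi.
\]
The functions $Z$ and $I$ are $C^1$ in $h$. Since $a-b$ has the sign of $v-u$ and $|a-b|\le|v-u|/h$,
\begin{equation}\label{defect}
E\ge\int(a-b)^2\dd\pi.
\end{equation}
We also have
\begin{equation}\label{sizes}
Z\approx|S_h|,\qquad I\approx|S_h|\max_{S_h}(x\cdot e)^2.
\end{equation}
Indeed, $|S_h^*|\approx|S_h|$, and $a\ge\frac12$ on $(2M)^{-1}S_h$ by \eqref{dilate}. Moreover, if $|x\cdot e|$ attains its maximum over a convex body $S$ at $z$, it is at least half of that maximum on $\frac34z+\frac14S$.

\begin{lemma}\label{mono}
For $0<h\le1$,
\begin{equation}\label{odes}
\frac{hZ'}Z\le\frac n2+C\omega-\frac EZ,\qquad
\frac{hI'}I\le\frac n2+1+C\omega+C\sqrt{\frac EZ}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(x)\ge0$ be a homogeneous polynomial of degree $k\in\{0,2\}$. For $t<1$ we have $t\Omega\subset\Omega$, and so
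\[
t^{n+k}\int_\Omega\varphi(x)\,a(tx)^2\dd x\le\int_\Omega\varphi\,a^2\dd x.
\]
Differentiation at $t=1$ gives
\[
\frac2h\int_\Omega\varphi\,a\,(x\cdot Du)\dd x\le(n+k)\int_\Omega\varphi\,a^2\dd x.
\]
Both integrands vanish outside $S_h$. Inserting the density and using \eqref{radial}, we obtain
\[
\frac2h\int\varphi\,a\,(u+v)\dd\pi\le(n+k+C\omega)\int\varphi\,a^2\dd\pi.
\]
Now write $u+v=2u-(u-v)$ and note that $h\,\partial_h(a^2)=2au/h$. The result is
\begin{equation}\label{weighted}
h\frac{\mathrm d}{\mathrm dh}\int\varphi\,a^2\dd\pi
\le\Bigl(\frac{n+k}2+C\omega\Bigr)\int\varphi\,a^2\dd\pi+\frac1h\int\varphi\,a\,(u-v)\dd\pi.
\end{equation}

Take $\varphi=1$ and add the dual inequality. The two last terms add up to $-E$, which proves the first inequality in \eqref{odes}.

Next take $\varphi=(x\cdot e)^2$. Where $a(u-v)>0$ we have $v<u<h$, hence $(u-v)/h=b-a$. By the Cauchy--Schwarz inequality, \eqref{defect} and \eqref{sizes}, the last term of \eqref{weighted} is at most
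\[
\max_{S_h}\varphi\int_{\{u<h\}}|a-b|\dd\pi\le C\max_{S_h}\varphi\;|S_h|^{1/2}E^{1/2}\le CI\sqrt{E/Z}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{axes}]
Put $\ell=\log(1/h)$ and $\Theta=1+\int_h^1\omega(s)\dd s/s$. Since $\omega(s)\to0$, we have $\Theta=o(\ell)$ as $h\to0$. Note that $Z(1)\approx I(1)\approx1$. Integrating the first inequality in \eqref{odes} from $h$ to $1$ gives
\[
\int_h^1\frac EZ\frac{\dd s}s\le\log\frac{Z(h)}{h^{n/2}}+C\Theta.
\]
The left side is nonnegative, and $Z(h)\approx|S_h|\le Ch^{n/2}$ by Lemma~\ref{polar}. Hence
\begin{equation}\label{volumelower}
|S_h|\ge e^{-C\Theta}h^{n/2},\qquad\int_h^1\frac EZ\frac{\dd s}s\le C\Theta.
\end{equation}
By the Cauchy--Schwarz inequality, $\int_h^1\sqrt{E/Z}\dd s/s\le C\sqrt{\ell\Theta}$. The second inequality in \eqref{odes} therefore integrates to
\[
I(h)\ge h^{n/2+1}e^{-C(\Theta+\sqrt{\ell\Theta})}\ge C_\eps^{-1}h^{n/2+1+2\eps}.
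\]
By \eqref{sizes} and $|S_h|\le Ch^{n/2}$, we get $\max_{S_h}|x\cdot e|\ge C_\eps^{-1}h^{1/2+\eps}$. As $0\in S_h$, this bounds the width of $S_h$ from below in every direction. John's lemma provides the inscribed ball, and Lemma~\ref{polar} bounds $\diam S_h^*$. The rest follows by symmetry.
\end{proof}

We say that a matrix $L$ \emph{normalizes} $S_h$ if $z+LB_{1/N}\subset S_h\subset z+LB_N$ for some point $z$ and a uniform constant $N$. Constants below may depend on $N$. This property survives multiplication of $L$ on the right by a bounded matrix with bounded inverse. Put
\[
P=hL^{-T},\qquad\Lambda=\Lambda(h)=\max\{h^{-1/2}\|L\|,\ h^{1/2}\|L^{-1}\|\}\ge1.
\]
Then $L$ and $P$ have norm at most $\Lambda\sqrt h$, and their inverses have norm at most $\Lambda/\sqrt h$. Proposition~\ref{axes} says that
\begin{equation}\label{Lambda}
\Lambda(h)\le C_\eps h^{-\eps}\qquad\text{for every }\eps>0.
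\end{equation}
We rescale by
\[
x=LX,\qquad y=PY,\qquad\tilde u=u/h,\qquad\tilde v=v/h,\qquad\tilde c=c/h,
\]
and write $\tilde\Omega,\tilde\Omega^*,\tilde T$ for the rescaled domains and map. By \eqref{taylor}, on the part of the closed product domain where $|X|,|Y|\le R$,
\begin{equation}\label{costlimit}
\|\tilde c-X\cdot Y\|_{C^3}\le C_R\Lambda^4h.
\end{equation}

\begin{corollary}\label{growth}
There are $h_0,r_*>0$ such that the following hold for $h\le h_0$ and $R\ge1$.
\begin{itemize}
\item[(a)] If $Y=\tilde T(X)$ and one of $|X|,|Y|,\tilde u(X),\tilde v(Y)$ is at most $R$, then all four are at most $C_R$.
\item[(b)] $\tilde u<1$ and $\tilde v<1$ at all points of their domains in $B_{r_*}$.
\item[(c)] If $S_{C_Rh}$ does not meet $\partial\Omega$, then $B_R\subset\tilde\Omega$ and $B_R\subset\tilde\Omega^*$.
\end{itemize}
\end{corollary}

\begin{proof}
Proposition~\ref{axes} with $\eps=\frac14$ gives $|x|^2|y|^2\le C\sqrt{u(x)v(y)}$ for all $x,y$.

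By \eqref{engulf}, $\tilde u(X)\approx\tilde v(Y)$. Suppose both are at most $R$. Then $|X|\le C_R$ by \eqref{dilate}. For $x'\in S_h$, \eqref{taylor} and \eqref{engulf} give $|x'\cdot y|\le C_Rh$. Hence $|Y|=h^{-1}|L^Ty|\le C_R$.

If $\tilde u(X)=1$ or $\tilde v(Y)=1$, then $X$ and $Y$ are therefore bounded, and
\[
1\le\tilde c(X,Y)\le|X||Y|+C\Lambda^4h.
\]
For small $h$ this bounds $|X|$ and $|Y|$ from below. By continuity along rays, (b) follows.

On $\Gamma$, \eqref{taylor} gives $x\cdot Du\le u+v+C\sqrt{uv}\le Cu$. Thus $\tilde u(X)\le t^{-C}\tilde u(tX)$ for $0<t\le1$. By (b), $|X|\le R$ implies $\tilde u(X)\le C_R$. The same argument applies to $\tilde v$, and (a) is proved. Part (c) follows from (a) because $T(\partial\Omega)=\partial\Omega^*$.
\end{proof}

\section{Obliqueness}\label{obliqueness}

Suppose that both boundaries are $C^{1,\beta}$ and that $x_0\in\partial\Omega$. Let $\nu,\nu^*$ be the inner unit normals at the origin in the coordinates \eqref{cnorm}. The convex domain $\Omega$ lies in $\{\nu\cdot x>0\}$, and near the origin it contains $\{\nu\cdot x>C|x|^{1+\beta}\}$. The rescaled normal is $\tilde\nu=L^T\nu/|L^T\nu|$, and $|L^T\nu|\ge\sqrt h/\Lambda$. So for fixed $R$ and small $h$,
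\begin{equation}\label{flat}
B_R\cap\{\tilde\nu\cdot X>C_R\Lambda^3h^{\beta/2}\}\subset\tilde\Omega\subset\{\tilde\nu\cdot X>0\}.
\end{equation}
The same holds for $\tilde\Omega^*$ with $\tilde\nu^*=P^T\nu^*/|P^T\nu^*|$. The test point in the next proof is that of \cite[Proposition 4.1]{LWW}, used here after rescaling.

\begin{proposition}\label{oblique}
We have $\nu\cdot\nu^*\ge C^{-1}$. For all small $h$ there is a matrix normalizing $S_h$ for which $\tilde\nu=\tilde\nu^*=e_n$.
\end{proposition}

\begin{proof}
Start with John's matrix $L$, and fix $R\ge1$ with $\{\tilde u\le1\}\subset B_{R/2}$. Let $\theta=\tilde\nu\cdot\tilde\nu^*$ and $\sigma=C\Lambda^4h^{\beta/2}$, which is small by \eqref{Lambda}. Suppose $\theta\le\frac14$, and put
\[
X=-R\tilde\nu^*+(R\theta_++2\sigma)\tilde\nu.
\]
Then $R/2\le|X|<2R$ and $\tilde\nu\cdot X\ge2\sigma$. By \eqref{flat}, $X\in\tilde\Omega$, and $\tilde u(X)>1$. The point $Y=\tilde T(X)$ satisfies $|Y|\le C$ and $\tilde\nu^*\cdot Y\ge0$. By \eqref{costlimit},
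\[
1\le\tilde c(X,Y)\le X\cdot Y+C\sigma\le C(\theta_++\sigma).
\]
Hence $\theta\ge C^{-1}$ in all cases. Since $\nu\cdot\nu^*=h^{-1}|L^T\nu||P^T\nu^*|\,\theta$, one fixed small value of $h$ gives the first assertion.

Let $Q$ map $e_n$ to $\tilde\nu^*$, and $e_n^\perp$ isometrically onto $\tilde\nu^\perp$. Then $\|Q\|\le2$ and $|\det Q|=\theta$, so $LQ$ normalizes $S_h$. The new normals are positive multiples of $Q^T\tilde\nu=\theta e_n$ and $Q^{-1}\tilde\nu^*=e_n$.
\end{proof}

For such a matrix, the reflection $X_n\mapsto-X_n$ is, in the variable $x$, the linear map that fixes $\nu^\perp$ and reverses $\nu^*$. In particular, \emph{it does not depend on $h$}.

\section{Global \texorpdfstring{$W^{2,p}$}{W2,p} estimates}\label{sobolev}

We use the following case of \cite[Proposition 2.4]{CF}. The cost there is our $-c$, and the norm bound is the last inequality of the proof given there.

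\begin{theorem}[Chen--Figalli]\label{CFthm}
For $R,p>1$ there are $\bar\delta,C>0$ with the following property. Let $f,g$ be densities of equal mass on sets $\mathcal C_1,\mathcal C_2$, where $B_{1/R}\subset\mathcal C_i\subset B_R$ and $\mathcal C_2$ is convex. Let $c$ satisfy \textup{(A1)} and \textup{(A2)} on $B_R\times B_R$, and suppose
\[
\|f-1\|_{L^\infty(\mathcal C_1)}+\|g-1\|_{L^\infty(\mathcal C_2)}+\|c-x\cdot y\|_{C^3(B_R\times B_R)}\le\bar\delta.
\]
Then the potential of the optimal map belongs to $W^{2,p}(B_{1/(4R)})$, and its Hessian has $L^p$ norm at most $C$ there.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{SR}]
The homeomorphism was obtained in Proposition~\ref{contacts}. For the estimate we integrate interior bounds up to the boundary, following Savin \cite{Savin}.

Let $x_0\in\Omega$, $\delta=\delta(x_0)=\dist(x_0,\partial\Omega)$ and $h=\theta\delta^3$, where $\theta>0$ is small depending on $p$. Since $\diam S_h\le Ch^{1/3}$, Corollary~\ref{growth}(c) applies for any fixed $R$ once $\theta$ is small. Consider
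\[
\mathcal C_2=\{\tilde v\le K\},\qquad\mathcal C_1=\tilde T^{-1}(\mathcal C_2)\supset\{\tilde u\le1\}.
\]
The set $\mathcal C_2$ is convex. By Corollary~\ref{growth}, both sets lie between $B_{1/R}$ and $B_R$ for a uniform $R$. Mass balance then gives $|\det L|\approx|\det P|$. After multiplying $L$ by a factor comparable to $1$ and enlarging $R$, we may assume $f(0)|\det L|=g(0)|\det P|$.

The restriction of $\tilde T$ to $\mathcal C_1$ is now the optimal map, with potential $\tilde u$, between the densities $f(LX)/f(0)$ on $\mathcal C_1$ and $g(PY)/g(0)$ on $\mathcal C_2$. These tend to $1$ uniformly as $h\to0$. By \eqref{Lambda} and \eqref{costlimit}, Theorem~\ref{CFthm} applies when $\theta$ is small. Scaling back,
\[
\int_{LB_{1/(4R)}}|D^2u|^p\dd x\le C_p\Lambda^{2p}|\det L|\le C_p\Lambda^{2p}h^{n/2}.
\]
Choose $\eps$ with $3\eps(2p+n)=\frac12$. By \eqref{Lambda}, the domain of integration contains the ball of radius $C_\eps^{-1}h^{1/2+\eps}$ about the origin. Returning to the original variables adds only bounded terms. Thus, with $r=r(x_0)=C_p^{-1}\delta^{3/2+3\eps}\le\delta/2$,
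\[
r^{-n}\int_{B_r(x_0)}|D^2u|^p\dd x\le C_ph^{-\eps(2p+n)}\le C_p\,\delta(x_0)^{-1/2}.
\]
Integrate in $x_0$. Since $r(x)\approx r(x_0)$ whenever $|x-x_0|\le\delta(x_0)/2$, Fubini's theorem gives
\[
\int_\Omega|D^2u|^p\dd x\le C_p\int_\Omega\delta(x_0)^{-1/2}\dd x_0.
\]
The last integral is finite because $\Omega$ is a bi-Lipschitz image of a bounded convex domain. The estimate for $v$ is the dual statement.
\end{proof}

\section{Global H\"older estimates}\label{holder}

We now add the hypotheses of Theorem~\ref{HR}. Then $\omega(h)$ is bounded by a positive power of $h$, so $\Theta$ is bounded. By \eqref{volumelower} and Lemma~\ref{polar}, $|\det L|\approx|S_h|\approx h^{n/2}$.

For $h\le h_0$ choose a matrix $L=L_h$ normalizing $S_h$, as in Proposition~\ref{oblique} if $x_0\in\partial\Omega$. Multiply it by a fixed constant so that $\{\tilde u\le1\}\subset B_{1/2}$. Call $h\le h_0$ \emph{admissible} if either $x_0\in\partial\Omega$ or the hypothesis of Corollary~\ref{growth}(c) holds with $R=2$. Heights below an admissible one are admissible. Put
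\[
\sigma=\sigma_h=C\Lambda(h)^4h^{\gamma/2},\qquad\rho_0=\frac{f(0)|\det L|}{g(0)|\det P|}\approx1,\qquad U=\tilde\Omega\cap B_2.
\]
By \eqref{Lambda}, $\sigma_h\le Ch^{\gamma/4}$, and we decrease $h_0$ so that $\sigma$ is as small as needed.

Let $h$ be admissible. By Corollary~\ref{growth} and \eqref{costlimit}, $\tilde u$, $\tilde T$ and $D\tilde u$ are bounded on $U$. In particular $|x|+|T(x)|\le C\Lambda\sqrt h$ there. Equation \eqref{ma} therefore becomes, almost everywhere in $U$,
\begin{equation}\label{equation}
D^2\tilde u\ge\tilde A,\qquad\det(D^2\tilde u-\tilde A)=\rho,\qquad\|\tilde A\|+|\rho/\rho_0-1|\le\sigma,
\end{equation}
where $\tilde A=\tilde c_{XX}(X,\tilde T(X))$. If $x_0\in\Omega$, then $U=B_2$. If $x_0\in\partial\Omega$, then \eqref{flat}, its dual, \eqref{costlimit} and $T(\partial\Omega)=\partial\Omega^*$ give
\begin{equation}\label{neumann}
B_2\cap\{X_n>\sigma\}\subset U\subset\{X_n>0\},\qquad|\tilde u_n|\le\sigma\quad\text{on }\partial\tilde\Omega\cap B_2.
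\end{equation}

We need three classical facts.
\begin{itemize}
\item[(i)] The equation $\det D^2w=\rho_0$ in $B_1$, with smooth boundary values, has a unique convex solution, which is smooth on $\overline B_1$ \cite{CNS}.
\item[(ii)] If this solution is bounded by $C$, $\{w\le\frac12\}\subset B_{2/3}$ and $w\le\frac14$ on $B_{2r}$, then $\|w\|_{C^4(B_r)}\le C'$ and $D^2w\ge\operatorname{Id}/C'$ on $B_r$, where $C'=C'(n,C,r)$ and $\rho_0\in[1/C,C]$. This is Pogorelov's estimate with higher interior regularity \cite[Section 3]{TW08}.
\item[(iii)] If $\phi\in W^{2,p}$, $p>n$, has an interior local maximum, then for each $\eps>0$ the set $\{D^2\phi\le\eps\operatorname{Id}\}$ has positive measure in every neighborhood of the maximum point \cite{Bony}.
\end{itemize}

\begin{lemma}\label{comparison}
For admissible $h$ there is a smooth convex function $w=\tilde w_h$ on $\overline B_1$, even in $X_n$ if $x_0\in\partial\Omega$, such that $\det D^2w=\rho_0$ and
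\[
|\tilde u-w|\le C\sigma\quad\text{on }U\cap B_{3/4}.
\]
On a ball $B_{r_1}$ of uniform radius, $\|w\|_{C^4}\le C$ and $D^2w\ge C^{-1}\operatorname{Id}$.
\end{lemma}

\begin{proof}
Suppose $x_0\in\partial\Omega$. Let $w$ be given by (i), with smooth even boundary values within $\sigma$ of $\tilde u(X',|X_n|+\sigma)$. By uniqueness $w$ is even, and then convexity gives $X_nw_n\ge0$. Comparison with paraboloids gives $|w|\le C$, so $|Dw|\le C$ on $B_{7/8}$. With $\hat X=X-\sigma e_n$, define
\[
\begin{aligned}
w^-(X)&=(1+2\sigma)\,w(X)+\sigma|X|^2+2\sigma X_n&&\text{on }\overline U\cap\{|X|\le1\},\\
w^+(X)&=(1-2\sigma)\,w(\hat X)-\sigma|\hat X|^2-2\sigma\hat X_n&&\text{on }\overline U\cap\{|\hat X|\le1\}.
\end{aligned}
\]
We claim that $w^--\tilde u$ and $\tilde u-w^+$ attain their maxima on the respective spheres.

By \eqref{equation},
\[
D^2w^--\tilde A\ge(1+2\sigma)D^2w(X),\qquad D^2w^+-\tilde A\le(1-2\sigma)D^2w(\hat X).
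\]
Theorem~\ref{SR} allows us to use (iii). An interior maximum of $w^--\tilde u$ would give $(1+\sigma)\rho_0\ge(1+2\sigma)^n\rho_0$. One of $\tilde u-w^+$ would give $(1-\sigma)\rho_0\le(1-2\sigma)^n\rho_0$. Both inequalities are false.

At a point of $\partial\tilde\Omega$ inside the relevant ball, $X_n\ge0$ and $-\sigma\le\hat X_n\le0$. Hence
\[
w^-_n\ge2\sigma>\tilde u_n,\qquad w^+_n\le2\sigma^2-2\sigma<\tilde u_n.
\]
Both differences thus increase in the direction $e_n$, which points into $U$ by \eqref{neumann} and convexity. This proves the claim.

On the spheres both differences are at most $C\sigma$. Indeed, $\tilde u$ is Lipschitz, and the points $(X',|X_n|+\sigma)$ and $(X',|\hat X_n|+\sigma)$ are within $2\sigma$ of $X\in\overline U$. Therefore, on $U\cap B_{3/4}$,
\[
w(X)-C\sigma\le\tilde u(X)\le w(\hat X)+C\sigma\le w(X)+C\sigma.
\]
Now $\tilde u(0)=0$ and $\tilde u>1$ outside $B_{1/2}$. By evenness and the Lipschitz bound, $w(0)\le C\sigma$ and $w\ge1-C\sigma$ on $\partial B_{2/3}$. Hence (ii) applies with a uniform radius.

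If $x_0\in\Omega$, take boundary values within $\sigma$ of $\tilde u$, and $\hat X=X$. The same proof works, and $\partial\tilde\Omega$ does not occur.
\end{proof}

\begin{lemma}\label{stability}
Let $w,w'$ be smooth functions on $B_r$, each with constant Hessian determinant. Suppose that their $C^4$ norms are at most $C_0$ and that $D^2w\ge C_0^{-1}\operatorname{Id}$. Then
\[
\|w-w'\|_{C^3(B_{r/2})}\le C(n,r,C_0)\,\|w-w'\|_{L^\infty(B_r)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\phi=w-w'$ is small in $L^\infty$, and hence in $C^2$ by interpolation. Then $a^{ij}\phi_{ij}=m$, where $m$ is a constant and $(a^{ij})=\int_0^1\operatorname{cof}(D^2w'+tD^2\phi)\dd t$ is uniformly elliptic and bounded in $C^2$. Testing with a bump function and integrating by parts twice gives $|m|\le C\|\phi\|_{L^\infty}$. The interior Schauder estimates \cite[Chapter 6]{GT} finish the proof.
\end{proof}

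Say that $u$ is \emph{good at $(x_0,r)$} if there is a polynomial $q$ of degree at most two, with coefficients bounded by $C$, such that
\[
|u-q|\le Cr^{2+\gamma}\quad\text{on }\Omega\cap B_r(x_0).
\]
Up to changing $C$ and multiplying $r$ by a constant, this property is the same in the original coordinates and in the coordinates \eqref{cnorm}, since the transformations are bounded in $C^3$. The dyadic comparison below follows the scheme of \cite{JW} and \cite[Proposition 6.2]{LWW}.

\begin{proposition}\label{jets}
Suppose that $h_1$ is admissible, $\Lambda(h_1)\le C$, and $|D^3\tilde w_{h_1}|\le Ch_1^{\gamma/2}$ on $B_{r_1/2}$. Then $\Lambda(h)\le C'$ for all $h\le h_1$, and $u$ is good at $(x_0,r)$ for all $r\le\sqrt{h_1}/C'$.
\end{proposition}

\begin{proof}
Put $w_h(x)=h\,\tilde w_h(L_h^{-1}x)$. By \eqref{dilate}, $L_h^{-1}L_{h'}$ is bounded with bounded inverse for $h/2\le h'\le h$. So in the variable $X=L_h^{-1}x$, the functions $w_h/h$ and $w_{h/2}/h$ satisfy the hypotheses of Lemma~\ref{stability} on a ball of uniform radius. By Lemma~\ref{comparison}, they differ by at most $C\sigma_h$ on the part of this ball in $\tilde\Omega$. In the boundary case they are even under the same reflection, so by \eqref{neumann} and their Lipschitz bounds the same is true on a full smaller ball. Hence, for a uniform $r_2>0$,
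\begin{equation}\label{step}
\bigl\|h^{-1}(w_h-w_{h/2})\circ L_h\bigr\|_{C^3(B_{r_2})}\le C\sigma_h.
\end{equation}

The matrix $H_h=D^2w_h(0)$ is comparable to $h(L_hL_h^T)^{-1}$, and \eqref{step} gives
\[
(1-C\sigma_h)H_h\le H_{h/2}\le(1+C\sigma_h)H_h.
\]
Since $\sigma_h\le Ch^{\gamma/4}$ is summable along $h_k=2^{1-k}h_1$, all $H_{h_k}$ are comparable to $H_{h_1}$. Thus $\Lambda(h)\le C'$ for $h\le h_1$.

Consequently $\sigma_h\le Ch^{\gamma/2}$, and \eqref{step} now gives
\[
|D^3(w_h-w_{h/2})|\le Ch^{(\gamma-1)/2}\quad\text{on }B_{\sqrt h/C}.
\]
By hypothesis, $D^3w_{h_1}$ obeys the same bound with $h=h_1$. Since $\gamma<1$, summation gives $|D^3w_{h_k}|\le Ch_k^{(\gamma-1)/2}$ on $B_{\sqrt{h_k}/C}$. On the part of this ball in $\Omega$ we also have $|u-w_{h_k}|\le Ch_k^{1+\gamma/2}$. We may therefore take for $q$ the second order Taylor polynomial of $w_{h_k}$ at the origin. Its coefficients are bounded because $\Lambda\le C'$.
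\end{proof}

\begin{proof}[Proof of Theorem~\ref{HR}]
At a boundary point $z$, Proposition~\ref{jets} applies with the fixed height $h_1=h_0$. So $u$ is good at $(z,r)$ for all $r$, the case $r\ge C^{-1}$ being trivial. Moreover, $\Lambda\le C$ and Corollary~\ref{growth} give, in the original coordinates,
\begin{equation}\label{round}
d(x,T(z))\approx|x-z|^2\qquad(z\in\partial\Omega,\ x\in\overline\Omega).
\end{equation}

Let $x_0\in\Omega$, let $z$ be a nearest boundary point, and put $\delta=|x_0-z|$. Since $B_r(x_0)\subset B_{r+\delta}(z)$, the function $u$ is good at $(x_0,r)$ whenever $r$ is at least a fixed multiple of $\delta$. For smaller $r$, we verify the hypotheses of Proposition~\ref{jets} with $h_1=\theta\delta^2$, where $\theta$ is a small fixed constant.

For $x\in\partial\Omega$, \eqref{round} and \eqref{fourpoint} give
\[
\delta^2\le C\,d(x_0,T(x))\le C\,d(x,T(x_0)).
\]
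So $h_1$ is admissible. For $x\in S_{h_1}(T(x_0))$, the same two estimates give
\[
|x-z|^2\le C\,d(x,T(z))\le C\max\{h_1,\,d(x_0,T(z))\}\le C\delta^2.
\]
Thus $\|L_{h_1}\|\le C\sqrt{h_1}$. Since $|\det L_{h_1}|\approx h_1^{n/2}$, we get $\Lambda(h_1)\le C$. Finally, $u$ is good at $(x_0,C\delta)$. By Lemma~\ref{comparison}, $\tilde w_{h_1}$ is then within $Ch_1^{\gamma/2}$ of a quadratic polynomial on $B_{r_1}$. Lemma~\ref{stability}, with this polynomial as $w'$, gives $|D^3\tilde w_{h_1}|\le Ch_1^{\gamma/2}$ on $B_{r_1/2}$.

Hence $u$ is good at $(x_0,r)$ for every $x_0\in\overline\Omega$ and $r>0$, with a uniform constant. By Campanato's theorem \cite{Campanato}, a bounded function with this property on a Lipschitz domain belongs to $C^{2,\gamma}(\overline\Omega)$, with a corresponding bound. The same holds for $v$. Solving $Du=c_x(x,T)$ and $Dv=c_y(T^{-1},y)$ by (A1) and (A2) shows that $T$ and $T^{-1}$ are $C^{1,\gamma}$ up to the boundary.
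\end{proof}

\end{document}
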